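\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\KK{\mathbb K}
\newcommand\cO{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\cG{\mathcal G}
\newcommand\cF{\mathcal F}
\newcommand\dd{\mathrm d}
\newcommand\ch{\operatorname{ch}}
\newcommand\Fr{\operatorname{Fr}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\ord{\operatorname{ord}}
\newcommand\gr{\operatorname{gr}}
\newcommand\tw[1]{\langle #1\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Frobenius descent and Noether--Lefschetz loci]
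{Frobenius descent and a uniform bound for Noether--Lefschetz loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an integral degree $n$ hypersurface section of a smooth complex threefold $X\subset\PP^N$. We show that a line bundle $L$ of degree zero on $D$ either extends to $X$ or has $L^2\le-2n+4$.

Feyzbakhsh and Thomas found this sharp bound for $n\ge10$, assuming the Bogomolov--Gieseker conjecture of Bayer--Macr\`i--Toda. We prove it for every $X$ and every $n$. We also give the sharp bound for line bundles of any degree, and a version for polarisations which are not very ample.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective threefold with an ample divisor $H$. Let $D\in|nH|$ be an integral surface, possibly singular, and $L$ a line bundle on $D$.

When $L.H=0$ and $c_1(L)\ne0$ in $H^2(D,\Q)$, Feyzbakhsh and Thomas \cite[Theorem 1.1]{FT} used wall-crossing to obtain the bounds $L^2\le-2n/3$ for $n\ge4$ and $L^2\le-2n+4$ for $n\ge10$. Each assumes some cases of the Bogomolov--Gieseker conjecture of \cite{BMT}, which is false in general \cite{Sc}. In an appendix to \cite{FT}, Voisin treated smooth surfaces in $\PP^3$ by classical methods.

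Weaker forms of the conjecture are now available on all threefolds \cite{CF,LLPZ,OAI,Re}. They contain a correction term or a volume threshold depending on $(X,H)$, and substituting them into the argument of \cite{FT} passes this dependence on to the conclusion. We show that for very ample $H$ no dependence on $X$ is needed, and no lower bound on $n$.

\begin{Thm}\label{main}
Let $n\ge1$ and let $D\in|nH|$ be integral. Let $L$ be a line bundle on $D$ with $L.H=0$ which is not the restriction of a line bundle on $X$.
\begin{enumerate}[label=\textup{\textbf{(\Alph*)}}]
\item\label{A} If $H$ is very ample then $L^2\le-2n+4$. For $n\ge4$, equality is only possible when $(X,H)=(\PP^3,\cO(1))$.
\item\label{B} If $mH$ is very ample then $L^2\le-2n+4m^{3/2}$.
\end{enumerate}
\end{Thm}

We do not know if $4m^{3/2}$ can be replaced by $4$ for every ample $H$. So when $H$ is not very ample but the hypotheses of \cite[Theorem 1.1(B)]{FT} hold, that result has the better constant term.

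On a smooth $D$, a sum of $r\ge1$ disjoint vanishing cycles has square $-2r$ and is orthogonal to $H^2(X)$. In particular it is not restricted from $X$. This gives an unconditional form of \cite[Corollary 1.2]{FT}.

\begin{Cor}
On any $X$, a sum of $r\ge1$ disjoint vanishing cycles of a smooth $D\in|nH|$ is never of Hodge type $(1,1)$ if
\begin{itemize}
\item $H$ is very ample and $r\le n-3$, or
\item $mH$ is very ample and $r<n-2m^{3/2}$.
\end{itemize}
\end{Cor}

Thus for very ample $H$ and $n\ge4$ the Noether--Lefschetz locus of a vanishing cycle is always empty. Cubic surfaces show that this fails for $n=3$.

The condition $L.H=0$ can also be removed.

\begin{Thm}\label{degree}
Suppose $H$ is very ample, $D\in|nH|$ is integral and $L\in\Pic D$ is not restricted from $X$. Write $L.H\equiv e\pmod n$ with $0\le e<n$. Then for any $\Q$-divisor $A$ on $X$ such that $(L-A|_D).H=0$,
$$
(L-A|_D)^2\ \le\ \begin{cases}-2n+4&\text{if }e=0,\\[1mm] -\frac{n-1}n\,e(n-e)&\text{if }e\ne0.\end{cases}
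$$
\end{Thm}

For smooth $D$ we can choose $A$ so that $L-A|_D$ is the projection of $c_1(L)$ to the vanishing cohomology.

\subsection*{Method}
We use no stability conditions. We reduce modulo a large prime $p$, restrict to a hyperplane section $S$, and pull $L|_C$ back by the Frobenius of $S$, where $C=S\cap D$. The result is a line bundle $\cL$ on the thickened curve $pC$, with a connection. If $L^2$ is too large then the twists of $\cL$ have many sections. At a carefully chosen twist these sections generate a rank one sheaf $F$ on $S$, with a map to $\cL$ and a rational connection.

If the connection had no poles then $F$ would descend through Frobenius, and integrality of its Chern classes would force it to be an extension of $L|_C$. The poles are where the geometry of $X$ enters. We remove them by showing that a certain function of the Chern classes is strictly concave when $F$ is modified along its polar divisor (Lemma \ref{concave}). A sheaf minimising this function therefore has no poles. The concavity comes from B\'ezout's theorem for plane projections of curves, which is why the final bound does not involve $X$.

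Several ingredients are borrowed. Frobenius pullback has been used for Bogomolov-type inequalities since \cite{Gi}; see \cite{La} for the role of the canonical connection and \cite{LLPZ} for threefolds. Bounding $\chi$ by a sum over a hyperplane section, as in Lemma \ref{choice}, follows Voisin's appendix to \cite{FT}. Extracting a rank one sheaf from the growth of a Hilbert function is in the spirit of \cite{Da}. The differentiation in Section \ref{lifting} is the socle argument of Strano \cite{St} and Huneke--Ulrich \cite{HU}.

\subsection*{Projective space}
As noted in \cite{FT}, the difference of two disjoint lines on a smooth surface of degree $n$ in $\PP^3$ has square $-2n+4$. A plane curve $\Gamma$ of degree $0<e<n$ on such a surface has $\Gamma^2=e(e+1-n)$, so
$$
\Big(\Gamma-\frac enH\Big)^2\ =\ -\frac{n-1}n\,e(n-e).
$$
Hence \ref{A} and Theorem \ref{degree} are sharp for every $n\ge3$ and every $e$.

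\subsection*{Line bundles restricted from $X$}
If $L=M|_D$ has $L.H=0$ and $c_1(L)\ne0$ in $H^2(D,\Q)$, then $L^2=nM^2.H$ is a negative multiple of $n$. So for very ample $H$ and $n\ge4$, \emph{every} line bundle considered in \cite[Theorem 1.1]{FT} satisfies
$$
L^2\ \le\ -n,
$$
and satisfies $L^2\le-2n+4$ unless $L=M|_D$ with $M^2.H=-1$.

This exception does occur. On the symmetric square $Y$ of an elliptic curve let $\theta$ be the ample curve of divisors containing a fixed point, and $\phi$ a fibre of the sum map. Then $\theta^2=\theta.\phi=1$ and $\phi^2=0$. Take $X=Y\times\PP^1$, $M=\theta-\phi$ and $H=a\theta+[Y\times\mathrm{pt}]$ with $a\gg0$. Then $M.H^2=0$ and $M^2.H=-1$.\footnote{This $X$ has nef tangent bundle, so it is among the threefolds listed in \cite[Section 3]{FT}. It therefore seems that such bundles, for which $\ch_2(M).H$ is not an integer, should be excluded from \cite[Theorem 1.1(B)]{FT} too.}

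\setcounter{tocdepth}{1}
\tableofcontents

\section{Test functions}
Fix $m\ge1$ such that $h:=mH$ is very ample, and set
$$
d\ :=\ h^3,\qquad\nu\ :=\ n/m,
$$
so that $D\equiv\nu h$. We write $F(i)$ for $F\otimes\cO(ih)$. Fix a line bundle $L$ on $D$ and a $\Q$-divisor $A$ on $X$ with $(L-A).h=0$ on $D$; for Theorem \ref{main} we take $A=0$. Only the numerical class of $A$ matters, so we assume that its support does not contain $D$.

Let $\KK$ be the function field of $|h|$, let $S\subset X_\KK$ be the generic member of $|h|$ and put $C:=S\cap D$. By Bertini's theorems $S$ is smooth and $C$ is geometrically integral.

\begin{Def}
Let $\Lambda$ be the set of pairs $(z,\tau)\ne(0,0)$ with
$$
z\in m\Z,\qquad\tau+A.h^2\in m\Z,\qquad z\ \ge\ \max(0,\nu\tau).
$$
A \emph{test function} is a $C^1$ piecewise quadratic function $\delta\colon[0,\nu]\to\R_{\ge0}$ such that
\begin{enumerate}[label=\textup{(T\arabic*)}]
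\item\label{T1} $\delta''\ge-d$,
\item\label{T2} $\delta(t)\le\frac12\min(t,\nu-t)^2$, and
\item\label{T3} $\delta(t)\le z-t\tau-\frac12\tau^2$ for all $(z,\tau)\in\Lambda$ with $-t<\tau<\nu-t$.
\end{enumerate}
\end{Def}

The pairs $(z,\tau)$ will arise as $\big(\mathrm{length}\,Z,\,(M-A).h\big)$ for rank one sheaves $M\otimes I_Z$ on $S$ which map to $L|_C$. Our main technical result is the following.

\begin{Prop}\label{key}
If $-(L-A)^2<2\int_0^\nu\delta$ for some test function $\delta$ then, over the algebraic closure of $\KK$, the line bundle $L|_C$ extends to $S$.
\end{Prop}

We prove this in Sections \ref{frob}--\ref{descent}, assuming its hypothesis throughout. Multiplying $\delta$ by a constant slightly smaller than $1$, we may fix $\epsilon>0$ such that
\begin{equation}\label{eps}
\delta''\ \ge\ -d+2\epsilon\qquad\text{and}\qquad\frac12(L-A)^2+\int_0^\nu\delta\ >\ \epsilon\nu.
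\end{equation}

\section{Frobenius pullback}\label{frob}
\subsection*{Reduction modulo $p$}
Spread $X,H,D,L,A$ out over a finitely generated subring $R\subset\CC$. After localising $R$, the fibres of $X$ are smooth, those of $D$ are geometrically integral, and $|h|$ is a projective space over $R$ which embeds every fibre. Over a dense open subset $U$ of this projective space we get a smooth family $S$ and a flat family $C$, both with geometrically integral fibres.

We make some choices on the generic fibre and then shrink $U$ so that they spread out. Let $\eta$ be the generic point of $C$, and $f$ a local equation for $C$ there. Fix a hyperplane section $\Gamma\not\supset C$ of $S$, and let $\Sigma$ be the sum of $\Gamma$ and the components of $A|_S$. Choose rational vector fields $\zeta_1,\zeta_2$ which form a basis at $\eta$ for the vector fields tangent to $C$, and set $\zeta_3:=[\zeta_1,\zeta_2]$. Since $S\setminus\Gamma$ is affine we can rescale $\zeta_1,\zeta_2$ and fix an integer $c\ge d$ so that
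\begin{equation}\label{fields}
\zeta_1,\zeta_2,\zeta_3\in H^0\big(T_S(c\Gamma-\Sigma)\big)\qquad\text{and}\qquad r_3\zeta_3=r_1\zeta_1+r_2\zeta_2
\end{equation}
for some $r_i\in H^0(\cO_S(c\Gamma))$ with $r_3\ne0$. By Serre vanishing and duality we may also assume that on every fibre
\begin{equation}\label{van}
H^{\le1}\big(\cO_S(-iH)\big)\ =\ 0\ =\ H^{\le1}\big(K_S\otimes\cO_S(-iH)\big)\qquad\text{for }i\ge mc.
\end{equation}

Now take a closed point of $\operatorname{Spec}R$ in the image of $U$, with residue characteristic $p\gg0$. Let $k_0$ be the function field of the fibre of $U$ over it, and $k$ the perfect closure of $k_0$. \emph{Until the end of Section \ref{descent} we work over $k$}, keeping the same notation. A quantity is \emph{bounded}, or $O(1)$, if it has a bound independent of the closed point. Such bounds may depend on $X,D,L,A,\delta$. We set
$$
w\ :=\ p\nu,\qquad q\ :=\ \lfloor\sqrt p\rfloor,\qquad A_p\ :=\ \lfloor pA\rfloor.
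$$

Write $|E|:=E.h$ for the degree of an effective divisor $E$ on $S$. If $B$ is a fixed divisor then $ih\pm B$ are ample for some bounded $i$, so $E.B=O(|E|)$. Applying adjunction to the components of $E$ then gives $E^2\ge-O(|E|^2)$.

\subsection*{Hilbert functions}
For a sequence $a_i$ let $\Delta^2a_i:=a_i-2a_{i-1}+a_{i-2}$.

\begin{Lem}\label{growth}
Let $G$ be a coherent sheaf on $S$. If the global sections of $G(i_0)$ generate a subsheaf of rank $r\ge0$, then $\Delta^2h^0(G(i))\ge rd$ for all $i\ge i_0+d$. In particular $h^0(G(i))$ is a convex function of $i$.
\end{Lem}

\begin{proof}
We may work over $\bar k$. Two general linear forms cut out a set $Z$ of $d$ reduced points, near which $G$ is locally free. So the Koszul complex
$$
0\to G(i-2)\to G(i-1)^{\oplus2}\to G(i)\to G(i)|_Z\to0
$$
is exact, and $\Delta^2h^0(G(i))$ is at least the rank of $H^0(G(i))\to H^0(G(i)|_Z)$. The sections of $G(i_0)$ span an $r$-dimensional subspace of the fibre at each point of $Z$. For each point there is a form of degree $i-i_0$ vanishing at precisely the other points of $Z$. Hence this rank is at least $rd$.
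\end{proof}

Let $\Fr$ be the absolute Frobenius of $S$. Regarding $L|_C$ as a sheaf on $S$, set
$$
\cL\ :=\ \Fr^*(L|_C).
$$
This is a line bundle on the divisor $pC$. As a sheaf on $S$ it carries a canonical integrable connection with zero $p$-curvature \cite[Theorem 5.1]{Ka}. For any sheaf $F$ on $S$ write $F\tw i:=F\otimes\cO_S(i\Gamma-A_p)$, and put
$$
N_i\ :=\ H^0\big(\cL\tw i\big),\qquad a_i\ :=\ \dim N_i.
$$
The subsheaves $\cL_b:=\cO(-bC)\cdot\cL$ filter $\cL$. For $0\le b<p$ the graded piece $(\cL_b/\cL_{b+1})\tw i$ is a line bundle on the integral curve $C$, of degree
\begin{equation}\label{deg}
\nu d\,(i-b\nu)+O(1).
\end{equation}
So $a_i=0$ for $i\le-O(1)$, and $H^1(\cL\tw i)=0$ for $i\ge w+O(1)$. In between, $a_i=O(p^2)$ and
\begin{equation}\label{chiL}
\chi\big(\cL\tw i\big)\ =\ \tfrac d2\big(i^2-(w-i)^2\big)+O(p).
\end{equation}

\begin{Lem}\label{choice}
There are an integer $j\in[0,w]$ and a real number $\sigma=O(p)$ such that, with $t:=j/p$,
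\begin{enumerate}[label=\textup{(\alph*)}]
\item $a_j\ge\frac d2j^2-p^2\delta(t)+\epsilon p^2$,
\item $H^0(\cL\tw i)$ and $H^1(\cL\tw i)$ are nonzero for $|i-j|\le3q$, and
\item $-d|b|\ \le\ a_{j+b}-a_j-\sigma b\ \le\ (d-\epsilon)b^2$ for $|b|\le q$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\cL_X$ be the Frobenius pullback of $L$, regarded as a sheaf on $X$, and let $\cL_X\tw i:=\cL_X\otimes\cO_X(ih-A_p)$. There are exact sequences
$$
0\to\cL_X\tw{i-1}\to\cL_X\tw i\to\cL\tw i\to0.
$$
They show that $H^2(\cL_X\tw I)=0$ for some $I=w+O(1)$, and that $h^0(\cL_X\tw I)\le\sum_{i\le I}a_i$. Filter $\cL_X$ by powers of the ideal of $D$ and apply Riemann--Roch on $D$ to the pieces. We get
\begin{align*}
\sum_{i\le I}a_i\ \ge\ \chi\big(\cL_X\tw I\big)\ &=\ \sum_{b=0}^{p-1}\frac12\big(p(L-A)+(w-b\nu)h\big)^2+O(p^2)\\
&=\ \frac{p^3}2(L-A)^2+\frac{dw^3}6+O(p^2).
\end{align*}
Put $\psi(i):=\frac d2i^2-p^2\delta(i/p)$. It follows that
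$$
\sum_{0\le i\le w}\big(a_i-\psi(i)\big)\ \ge\ p^3\Big(\frac12(L-A)^2+\int_0^\nu\delta\Big)-O(p^2).
$$
Choose $j$ to maximise $a_i-\psi(i)$ in this range. Then \eqref{eps} gives (a).

By (a), \ref{T2} and \eqref{chiL}, both $h^0(\cL\tw j)$ and $h^1(\cL\tw j)$ are at least $\epsilon p^2-O(p)$. Changing the twist by one changes them by at most $|pC|=wd$, which gives (b). By the vanishing after \eqref{deg}, (b) implies that $[j-q,j+q]\subset[0,w]$.

Let $\sigma:=\psi'(j)$. Since $\psi''\le2d-2\epsilon$, the maximality of $j$ gives the upper bound in (c). Taking $b=\pm1$ and using the convexity of $a_i$ gives
$$
\sigma-d\ \le\ a_j-a_{j-1}\ \le\ a_{j+1}-a_j\ \le\ \sigma+d.
$$
The lower bound follows by convexity again.
\end{proof}

\section{The rank one sheaf}
\subsection*{A rational connection}
Let $\cL^{-1}$ be the dual line bundle on $pC$, with its canonical connection, and put $N'_l:=H^0\big(\cL^{-1}\otimes\cO(l\Gamma+A_p)\big)$. We view the $N_i$ and the $N'_l$ as increasing subspaces of the stalks $\cL_\eta$ and $\cL_\eta^{-1}$. By \eqref{fields}, covariant differentiation $s\mapsto\zeta s$ along $\zeta\in\{\zeta_1,\zeta_2,\zeta_3\}$ maps $N_i$ to $N_{i+c}$ and $N'_l$ to $N'_{l+c}$.

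By \eqref{van}, restriction $H^0(\cO_S(i\Gamma))\to H^0(\cO_{pC}(i\Gamma))$ is an isomorphism for $i\le w-c$. So products $ss'$ lift uniquely from $pC$ to $S$, defining a pairing
$$
\beta\colon N_i\times N'_l\longrightarrow H^0\big(\cO_S((i+l)\Gamma)\big)\ \subset\ k(S)\qquad\text{for }i+l\le w-c.
$$
By uniqueness, as long as all the indices stay in this range, $\beta$ is independent of $i$ and $l$, commutes with multiplication by regular functions on $S\setminus\Gamma$, and satisfies
\begin{equation}\label{leib}
\zeta\beta(s,s')\ =\ \beta(\zeta s,s')+\beta(s,\zeta s').
\end{equation}

Given $s'_1,\dots,s'_r\in N'_l$, consider the sheaf
\begin{equation}\label{G}
G\ :=\ \Big\{(u_1,\dots,u_r,s)\in\cO_S(l\Gamma+A_p)^{\oplus r}\oplus\cL\ \colon\ u_\lambda|_{pC}=ss'_\lambda\text{ for all }\lambda\Big\}.
\end{equation}
It is an extension of $\cL$ by $\cO_S(l\Gamma+A_p-pC)^{\oplus r}$. For $i+l\le w-c$ we have $H^0(G\tw i)\cong N_i$, and the section over $s\in N_i$ has $u_\lambda=\beta(s,s'_\lambda)$.

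From now on we fix
$$
l\ :=\ \lfloor w\rfloor-j-2q.
$$
There is a map $K_S\otimes\cO_S(pC)\to\cO_S((\lfloor w\rfloor+q)\Gamma)$ which is an isomorphism at $\eta$. Since $H^1(\cL\tw{j+3q})\ne0$, Serre duality on $pC$ therefore gives a nonzero element $s'\in N'_l$, which we also fix. For $s\in N_{j+q}$ define
$$
u(s)\ :=\ \beta(s,s')\qquad\text{and}\qquad\hat s\ :=\ (u(s),s).
$$
Let $\ord$ denote order of vanishing along $C$. If $s\ne0$ then \eqref{deg} gives $\nu\ord s\le j+q+O(1)$, and similarly $\nu\ord s'\le l+O(1)$. So $\ord s+\ord s'<p$, which implies
\begin{equation}\label{ord}
u(s)\ne0\qquad\text{and}\qquad\ord u(s)\ =\ \ord s+\ord s'.
\end{equation}

\begin{Lem}\label{omega}
There is a closed rational $1$-form $\omega$ on $S$ such that
\begin{equation}\label{horiz}
u(\zeta s)\ =\ \zeta u(s)+\omega(\zeta)u(s)\qquad\text{for all }s\in N_{j-c}\text{ and }\zeta\in\{\zeta_1,\zeta_2,\zeta_3\}.
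\end{equation}
\end{Lem}

\begin{proof}
Lemma \ref{choice}(c) gives $\Delta^2a_{j+1}<2d$. Apply Lemma \ref{growth} to the sheaf \eqref{G} defined by a basis of $N'_{l+c}$. It shows that the matrix of $\beta$ on $N_{j-c}\times N'_{l+c}$ has rank at most one over $k(S)$. Therefore
$$
\omega(\zeta)\ :=\ -\frac{\beta(s,\zeta s')}{\beta(s,s')}
$$
is independent of $s\in N_{j-c}\setminus\{0\}$. The values on $\zeta_1,\zeta_2$ define a rational $1$-form, whose value on $\zeta_3$ is given by the same formula because of the relation in \eqref{fields}. Now \eqref{horiz} is \eqref{leib}.

Finally take $0\ne s\in N_{j-2c}$ and apply $u$ to the identity $\zeta_1\zeta_2s-\zeta_2\zeta_1s-\zeta_3s=0$. By \eqref{horiz} we get $\dd\omega(\zeta_1,\zeta_2)\,u(s)=0$, so $\dd\omega=0$.
\end{proof}

Regard $k(S)$ as a constant sheaf, and give the quasi-coherent sheaf
$$
\cG\ :=\ k(S)\oplus\cL
$$
the integrable connection $\nabla$ which is $\dd+\omega$ on the first summand and the canonical connection on the second. For $i\le j+q$ and $s\in N_i$ the pair $\hat s$ is a section of $\cG\tw i$, and \eqref{horiz} says that $\nabla_\zeta\hat s=\widehat{\zeta s}$ for $s\in N_{j-c}$.

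\subsection*{Sheaves generated by sections}
For a subspace $W\subset N_{j-c}$ let $F_W\subset\cG$ be the image of the map
$$
\Big(N_{j-2c}\otimes\cO\big(A_p-(j-2c)\Gamma\big)\Big)\oplus\Big(W\otimes\cO\big(A_p-(j-c)\Gamma\big)\Big)\longrightarrow\cG
$$
given by $s\mapsto\hat s$. It is a coherent sheaf of rank one, possibly with torsion, and $F_W\tw{j-c}$ is globally generated. It lies in the sheaf \eqref{G} defined by the single section $s'$. We write $\deg$ for $c_1.h$.

\begin{Lem}\label{euler}
We have $\chi(F_W\tw j)=a_j+O(1)$ and $\deg F_W\tw j=\sigma+O(1)$.
\end{Lem}

\begin{proof}
Let $a^W_i:=h^0(F_W\tw i)$. Then $a_i^W\le a_i$ for $i\le j+q$, because $F_W\subset G$. Equality holds for $i\le j-2c$, because $\cO(\Gamma)$ is globally generated. Using this at $i=j-2c-1$ and $i=j-2c$, convexity and Lemma \ref{choice}(c) give
\begin{equation}\label{linear}
a^W_{j+b}\ =\ a_j+\sigma b+O(1)\qquad\text{for bounded }b.
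\end{equation}

Global generation and \eqref{van} give $H^2(F_W\tw i)=0$ for $i\ge j$. Suppose that $H^1(F_W\tw{i'})\ne0$ for some $i'\ge j$. By Serre duality there is a nonsplit extension
$$
0\to K_S\to G'\to F_W\tw{i'}\to0,
$$
and $H^0(G'(i-i'))=H^0(F_W\tw i)$ for $i\le i'-c$ by \eqref{van}. For $i=j-c$ these sections generate a subsheaf which surjects onto $F_W\tw{j-c}$. This surjection has nonzero kernel since the extension does not split, so the subsheaf has rank two. Lemma \ref{growth} then gives $\Delta^2a_i^W\ge2d$ for $j\le i\le i'-c$. With \eqref{linear} this implies
$$
a^W_{j+b}\ \ge\ a_j+\sigma b+db^2-O(b+1)\qquad\text{for }0\le b\le i'-c-j.
$$
For a large enough constant $b$ this contradicts the upper bound of Lemma \ref{choice}(c). Hence $i'-j$ is bounded.

So there are two consecutive bounded values of $b$ for which $\chi(F_W\tw{j+b})=a^W_{j+b}$. For these, Riemann--Roch gives $\chi(F_W\tw{j+b})=\chi(F_W\tw j)+b\deg F_W\tw j+O(1)$. Comparing with \eqref{linear} proves the lemma.
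\end{proof}

Call a coherent subsheaf $F\subset\cG$ \emph{saturated} if $\cG/F$ has no nonzero sections supported at points. Such a sheaf is determined by its stalks at the generic points of curves. Any coherent subsheaf lies in some $\cO_S(B)\oplus\cL$, which is saturated, so it has finite colength in a unique saturated one. In particular we may replace finitely many of the codimension one stalks of a saturated sheaf by other finitely generated submodules of the stalks of $\cG$, and obtain another saturated sheaf.

\begin{Def}
Let $P$ be an effective divisor containing $C$. A saturated rank one subsheaf $F\subset\cG$ is \emph{$P$-admissible} if it is preserved by $\nabla$ on $S\setminus P$, and $F_\eta$ is preserved by $\nabla_\zeta$ for all vector fields $\zeta$ at $\eta$ tangent to $C$.
\end{Def}

For a rank one coherent sheaf $F$ we put
$$
v(F)\ :=\ c_1(F)-pA,\qquad\tau(F)\ :=\ v(F).h.
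$$
The Hodge index theorem gives $v^2\le\tau^2/d$. Note that $c_2(F)$ is unchanged by twisting.

\begin{Prop}\label{start}
There are an effective divisor $P\ge C$ of bounded degree and a $P$-admissible sheaf $F_0$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item along each component $E\ne C$ of $P$, the pole order of $\omega$ is at most $\operatorname{mult}_EP$,
\item $c_2(F_0)-j\tau(F_0)-\frac12v(F_0)^2\ \le\ p^2\big(\delta(t)-\frac\epsilon2\big)$, and
\item $\deg\big(F_0\cap k(S)\big)\tw j\ \le\ 0\ \le\ \deg\big(F_0/\mathrm{torsion}\big)\tw j$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $F_0$ be the saturation of $F_W$ for $W:=\zeta_1N_{j-2c}+\zeta_2N_{j-2c}$. Let $F_{\min}\subset F_W\subset F_{\max}$ be the sheaves given by the subspaces $0$ and $N_{j-c}$. By Lemma \ref{euler} the divisor $P_0$ of the torsion sheaf $F_{\max}/F_{\min}$ has bounded degree.

Let $E\ne C$ be a curve with local equation $g$. At its generic point $F_{\min}$ is generated by $x=g^bu(s)$ for some $s\in N_{j-2c}$, where $b=\operatorname{mult}_E((j-2c)\Gamma-A_p)$ is zero unless $E\subset\Sigma$. For $\zeta=\zeta_1,\zeta_2$ we have
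$$
\nabla_\zeta x\ =\ b\,\frac{\zeta g}g\,x+g^bu(\zeta s),
$$
and the last term lies in $F_{\max}\otimes\cO(c\Gamma)$. So the poles of the connection form $\nabla x/x$ are bounded by $P_0$ plus a fixed effective divisor depending only on $\Gamma,\Sigma,\zeta_1,\zeta_2$. Let $P$ be the sum of these two divisors and $C$. Then $F_0$ is preserved by $\nabla$ off $P$. Also (a) holds, since $\omega$ differs from $\nabla x/x$ by $\dd x/x$, which has at most a simple pole.

At $\eta$, choose $s_0\in N_{j-2c}$ of smallest order. The fields $\zeta_1,\zeta_2$ are tangent to $C$, so they do not decrease orders. By \eqref{ord}, $F_{0,\eta}$ is therefore the sum of $\cO_\eta\hat s_0$ and a submodule $0\oplus f^b\cL_\eta$. The latter is preserved by $\zeta_1,\zeta_2$, and $\nabla_{\zeta_i}\hat s_0=\widehat{\zeta_is_0}\in F_{0,\eta}$. Thus $F_0$ is $P$-admissible.

The class $c_1(F_0\tw j)=v+jh+(pA-A_p)$ is effective of degree $O(p)$, so its intersections with $K_S$ and with $pA-A_p$ are $O(p)$. By Riemann--Roch and Lemma \ref{euler},
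$$
\tfrac12(v+jh)^2-c_2(F_0)+O(p)\ =\ \chi(F_0\tw j)\ \ge\ \chi(F_W\tw j)\ =\ a_j+O(1).
$$
So (b) follows from Lemma \ref{choice}(a). Finally, $F_W\cap k(S)\subset\cO(l\Gamma+A_p-pC)$ with $l+j<w$, and $F_W\tw j$ is globally generated. This gives (c).
\end{proof}

\section{Descent}\label{descent}
We now modify $F_0$ until it is preserved by $\nabla$. From here on, admissible means $P$-admissible.

\begin{Lem}\label{curves}
Let $E,E'$ be integral curves on $S_{\bar k}$, possibly equal. Then $E.E'\le|E|\,|E'|$, and the Jacobian ideal of $E$ contains an invertible ideal $J\subset\cO_E$ of colength at most $|E|^2-|E|$.
\end{Lem}

\begin{proof}
Let $\pi\colon S\to\PP^2$ be a general linear projection. Given finitely many points of $S$, the centre of projection misses $S$, the tangent planes at these points, and the cones joining them to $E$, since all of these have dimension at most two.

Taking the singular points of $E$ and one smooth point, we find that $E\to\pi(E)$ is birational, and is an isomorphism over a neighbourhood of the images of the singular points. Let $J$ be generated at those singular points by a nonzero partial derivative of the equation of $\pi(E)$, and be trivial elsewhere. B\'ezout's theorem bounds its colength by $|E|(|E|-1)$.

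If $E'\ne E$, include also a point of $E'\setminus E$. Then the divisor $\pi^*\pi(E)$ of class $|E|h$ contains $E$ but not $E'$, so $E.E'\le|E|\,|E'|$. For $E'=E$ use the Hodge index theorem.
\end{proof}

For admissible $F$ let $F^+$ be the saturation of $F+\nabla_{T_S}F$, and let
$$
F^-\ :=\ \ker\big(\nabla\colon F\to(\cG/F)\otimes\Omega_S\big).
$$
So $F^-\subset F\subset F^+$ are saturated, and they agree off $P$.

\begin{Lem}\label{concave}
The sheaves $F^\pm$ are admissible, with $fF^+_\eta\subset F_\eta$ and $fF_\eta\subset F^-_\eta$. There is a divisor $0\le E\le P+2C$, which is zero only if $\nabla$ preserves $F$, such that $c_1(F^\pm)=c_1(F)\pm E$ and
$$
c_2(F^+)+c_2(F^-)-2c_2(F)\ \le\ |E|^2-|E|.
$$
\end{Lem}

\begin{proof}
The construction commutes with extension of the perfect field $k$ to $\bar k$, so we work over $\bar k$. The sheaves $Q^-:=F/F^-$ and $Q^+:=F^+/F$ are zero or pure of dimension one, and $\nabla$ induces an $\cO_S$-linear map
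$$
\theta\colon T_S\longrightarrow\mathcal Hom(Q^-,Q^+).
$$
We claim that at the generic point of any component of $P$, with local equation $g$,
\begin{equation}\label{claim}
\text{$\theta_\xi$ is an isomorphism if $\xi g$ is a unit, and then $\theta_\zeta\in g\cO\cdot\theta_\xi$ whenever $g\mid\zeta g$.}
\end{equation}

First take a component other than $C$. There $F$ is free of rank one, and its connection form $\omega'$ is closed. Let $\mu\ge0$ be the pole order of $\omega'$. By Proposition \ref{start}(a) it is at most the multiplicity of $P$, so $\mu<p$. Then $F^\pm=g^{\mp\mu}F$, both $Q^\pm$ are isomorphic to $\cO/g^\mu$, and $\theta$ is multiplication by $g^\mu\omega'$. If $\mu>0$, closedness gives
$$
\mu\,\dd g\wedge g^\mu\omega'\ =\ g\,\dd(g^\mu\omega')\ \equiv\ 0\pmod g.
$$
So $g^\mu\omega'$ is congruent modulo $g$ to a unit times $\dd g$, which proves \eqref{claim}.

Now work at $\eta$. Every vector field is a multiple of $\xi$ plus a field $\zeta$ tangent to $C$, and $\nabla_\zeta$ preserves $F$. Hence $F^+=F+\nabla_\xi F$ and $F^-=\{x\in F\colon\nabla_\xi x\in F\}$. So $\theta_\xi$ is an isomorphism and $\theta_\zeta=0$, which proves \eqref{claim}. The identity $[\nabla_\zeta,\nabla_\xi]=\nabla_{[\zeta,\xi]}$ shows that $\nabla_\zeta$ preserves $F^\pm$, so these are admissible. Since $f\xi$ is tangent to $C$, the modules $Q^\pm_\eta$ are killed by $f$. They have length at most two because $F_\eta$ is generated by two elements.

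Thus $Q^+$ and $Q^-$ have the same divisor $E=\sum\mu_iE_i\le P+2C$. Choose a chain of divisors from $0$ to $E$ whose successive differences are prime. Filter $Q^\pm$ by multiplying by their ideals and saturating in $Q^\pm$. These filtrations are respected by $\theta$. Corresponding graded pieces $\gr^\pm$ are torsion-free sheaves of the same rank $r$ on some $E_i$.

By \eqref{claim}, the map $T_S\to\mathcal Hom(\gr^-,\gr^+)$ kills the vector fields tangent to $E_i$. So it factors through the image of $T_S\to\cO_{E_i}(E_i)$, which is the Jacobian ideal times $\cO_{E_i}(E_i)$. With $J$ as in Lemma \ref{curves} we obtain a map
$$
\gr^-\otimes\,J\otimes\cO(E_i)\longrightarrow\gr^+
$$
which is generically an isomorphism, and hence is injective with finite cokernel. Therefore $\chi(\gr^+)-\chi(\gr^-)\ge r\big(E_i^2-|E_i|^2+|E_i|\big)$. Summing over the graded pieces gives
$$
\chi(Q^+)-\chi(Q^-)\ \ge\ \sum_i\mu_i\big(E_i^2-|E_i|^2\big)+|E|\ \ge\ E^2-|E|^2+|E|.
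$$
The second inequality holds because $E_i.E_{i'}-|E_i|\,|E_{i'}|\le0$ for all $i,i'$ by Lemma \ref{curves}. Finally, by Riemann--Roch,
\[
c_2(F^+)+c_2(F^-)-2c_2(F)\ =\ E^2-\big(\chi(Q^+)-\chi(Q^-)\big).\qedhere
\]
\end{proof}

Next we need to keep the modifications in a bounded region. For a rank one coherent $F\subset\cG$ define $0\le\alpha\le\gamma\le p$ by
$$
\operatorname{im}\big(F_\eta\to\cL_\eta\big)\ =\ f^\alpha\cL_\eta,\qquad F_\eta\cap\cL_\eta\ =\ f^\gamma\cL_\eta.
$$
For $b\in\{\alpha,\gamma\}$ and $\kappa\in[1,d]$ set
$$
y_b(\kappa)\ :=\ \frac{\tau(F)}\kappa+b\nu+j-w.
$$

\begin{Lem}\label{barrier}
For $b\in\{\alpha,\gamma\}$ and $\kappa\in[1,d]$ we have
\begin{align}
c_2\ &\ge\ (w-b\nu)(\tau+b\nu d),\label{c2}\\
c_2-j\tau-\frac{\tau^2}{2\kappa}\ &\ge\ p^2\delta(t)-\frac d2\,y_b(\kappa)^2.\label{bar}
\end{align}
\end{Lem}

\begin{proof}
In K-theory, $F$ is the sum of a finite colength subsheaf of $\cL_b$ and a torsion-free rank one sheaf. The latter is $F\cap k(S)$ for $b=\alpha$ and $F/\mathrm{torsion}$ for $b=\gamma$, and has first Chern class $c_1(F)-(p-b)C$. Since $\deg L|_C=A.C$,
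$$
\ch_2(F)\ \le\ \tfrac12\big(c_1(F)-(p-b)C\big)^2+(p-b)\,pA.C-\tfrac12(p^2-b^2)C^2.
$$
This rearranges to $c_2\ge(p-b)(v.C+bC^2)$, which is \eqref{c2}.

Put $x:=b\nu\in[0,w]$. By \eqref{c2} the left side of \eqref{bar} is at least
$$
(w-x)(\tau+\kappa x)-j\tau-\frac{\tau^2}{2\kappa}\ =\ \frac\kappa2\Big(j^2+(w-j)^2-(x-j)^2-y_b(\kappa)^2\Big).
$$
Now $j^2+(w-j)^2-(x-j)^2\ge\min(j,w-j)^2\ge2p^2\delta(t)$ by \ref{T2}, and \eqref{bar} follows.
\end{proof}

Fix a rational constant $\varrho\in(0,1]$, independent of $p$, such that $\varrho\big(|E|^2-E^2\big)<1$ for all $0\le E\le P+2C$. This is possible since $P$ has bounded degree. Define
$$
\Phi(F)\ :=\ c_2-j\tau-\tfrac12\tau^2+\tfrac\varrho2\big(\tau^2-v^2\big).
$$
The last term is nonnegative. Its only purpose is to bound the line bundle that we produce.

\begin{Prop}\label{stable}
There is a torsion-free rank one coherent subsheaf $F\subset\cG$, preserved by $\nabla$ and surjecting onto $\cL$ at $\eta$, which is saturated and satisfies
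\begin{equation}\label{final}
-j\ <\ \tau(F)\ <\ w-j\qquad\text{and}\qquad\Phi(F)\ \le\ p^2\big(\delta(t)-\tfrac\epsilon2\big).
\end{equation}
\end{Prop}

\begin{proof}
Let $\cF$ be the set of admissible sheaves with $y_\alpha(1)<0<y_\gamma(1)$. Its members have $\alpha<\gamma$ and $-j<\tau<w-j$.

We first check that $F_0\in\cF$. Since $v^2\le\tau^2/\kappa$, Proposition \ref{start}(b) and \eqref{bar} give $|y_b(\kappa)|\ge p\sqrt{\epsilon/d}$ for all $\kappa\in[1,d]$ and $b\in\{\alpha,\gamma\}$. The two degrees in Proposition \ref{start}(c) are $d\,y_\alpha(d)+O(1)$ and $d\,y_\gamma(d)+O(1)$. So $y_\alpha(d)<0<y_\gamma(d)$, and by continuity the same holds at $\kappa=1$.

On $\cF$ the function $\Phi$ is bounded below by \eqref{bar}, and takes rational values with a common denominator. So it attains its minimum at some $F$. As $\Phi(F)\le\Phi(F_0)$, Proposition \ref{start}(b) gives \eqref{final}. By \eqref{bar} again, $F$ has $|y_b(1)|\ge p\sqrt{\epsilon/d}$ for $b\in\{\alpha,\gamma\}$. Passing to $F^\pm$ changes $\tau,\alpha,\gamma$ by bounded amounts, by Lemma \ref{concave}. Hence $F^\pm\in\cF$, and the same lemma gives
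$$
0\ \le\ \Phi(F^+)+\Phi(F^-)-2\Phi(F)\ \le\ -|E|+\varrho\big(|E|^2-E^2\big)\ <\ 1-|E|.
$$
Thus $E=0$ and $\nabla$ preserves $F$. It then preserves $f^\alpha\cL_\eta$ and $f^\gamma\cL_\eta$, so $p$ divides $\alpha$ and $\gamma$. Therefore $\alpha=0$ and $\gamma=p$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $F$ be as in Proposition \ref{stable}. Its $p$-curvature is a $p$-linear map $\Psi\colon T_S\to\mathcal End(F)=\cO_S$ whose values commute with $\nabla$ \cite[Proposition 5.2]{Ka}. These values are therefore $p$th powers, and $\Psi(\xi)=\Psi_0(\xi)^p$ for a regular $1$-form $\Psi_0$. The map $F\to\cL$ is horizontal and surjective at $\eta$, and $\cL$ has zero $p$-curvature. So $f^p$ divides $\Psi(\xi)$, that is, $\Psi_0\in H^0(\Omega_S\otimes\cO(-C))$. This group vanishes in characteristic zero by the Akizuki--Nakano theorem, so we may assume that it vanishes over all of $U$. Thus $\Psi=0$.

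By Cartier descent \cite[Theorem 5.1]{Ka}, $F\to\cL$ is the Frobenius pullback of a nonzero map
$$
M\otimes I_Z\longrightarrow L|_C,
$$
where $M$ is a line bundle on $S$ and $Z$ is a finite subscheme. Since $F$ is saturated it is locally free off $C$, so $Z$ is supported on $C$. Put $z:=\dim_k\cO_Z$ and $\tau_1:=(M-A).h$. Then $c_2(F)=p^2z$ and $v(F)=p(M-A)$, so \eqref{final} gives $-t<\tau_1<\nu-t$ and
\begin{equation}\label{less}
z-t\tau_1-\tfrac12\tau_1^2+\tfrac\varrho2\big(\tau_1^2-(M-A)^2\big)\ <\ \delta(t).
\end{equation}
By \ref{T3}, $(z,\tau_1)\notin\Lambda$.

However $z\ge\max(0,\nu\tau_1)$ by \eqref{c2}, and $M.h=mM.H\in m\Z$. Moreover $m$ divides the degree of every closed point of $C$, and hence divides $z$. To see this we may work over $k_0$, since passing to $k$ changes degrees only by powers of $p>m$. The closure of the point is a Weil divisor in the universal hyperplane section of $D$, which is a projective bundle over $D$. So it is rationally equivalent to the pullback of a $1$-cycle $B$ on $D$ plus a class pulled back from $|h|$. Its degree over $|h|$ is therefore $B.h\in m\Z$.

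The only possibility left is $(z,\tau_1)=(0,0)$. Then $M|_C\to L|_C$ is a nonzero map between line bundles of equal degree on an integral curve, so it is an isomorphism.

It remains to return to characteristic zero. By \eqref{less}, $(M-A)^2$ is bounded, while $(M-A).h=0$. The Hodge index theorem then bounds $M^2$ and $M.K_S$, so the Hilbert polynomials of $M^{\pm1}$ lie in a finite set independent of the chosen closed point. The corresponding part of the Picard scheme $\Pic_{S/U}$ is of finite type over $U$ \cite[Theorem 9.6.20]{Kl}. By Chevalley's theorem, the points of $U$ over which some geometric point of this part restricts to $L|_C$ form a constructible set. We have shown that it contains the generic point of every nonempty closed fibre of $U\to\operatorname{Spec}R$ of large characteristic. These points are dense in $U$, so it contains the generic point of $U$.
\end{proof}

\section{Extending to the threefold}\label{lifting}
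We are now back over $\CC$.

\begin{Prop}\label{extend}
Suppose that $\nu>2$. If $L|_C$ extends to $S$ over the algebraic closure of $\KK$, then $L$ extends to $X$.
\end{Prop}

\begin{proof}
The extension is defined over a finite extension of $\KK$, of degree $r$ say. Its norm is a line bundle on $S$ over $\KK$ which restricts to $L^r|_C$. It comes from a line bundle $M$ on $X$, because the universal hyperplane section is a projective bundle over $X$. So $T:=L^r\otimes M^{-1}|_D$ is trivial on $C$. We first show that $T$ is trivial. Since $T.H=0$ and $D$ is integral, it is enough to rule out $H^0(T)=0$.

Let $V:=H^0(X,\cO(h))$. Since $\nu>2$, Kodaira vanishing shows that $K_S\otimes\cO(C)$ is $0$-regular, and that $H^0(K_S\otimes\cO(C+ih))\to H^0(K_C(i))$ is onto for $i\ge1$. Hence $V\otimes H^0(K_C(i-1))\to H^0(K_C(i))$ is onto. Dually,
\begin{equation}\label{socle}
\text{no nonzero element of $H^1(\cO_C(-i))$ is killed by $V$, for $i\ge1$.}
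\end{equation}

Extend scalars to the function field $\CC(V)$. Let $x\in V\otimes\CC(V)$ be the tautological section, which cuts out $C$. Each $y\in V$ defines a derivation $\partial_y$ of $\CC(V)$ with $\partial_yx=y$. Put $B_i:=H^1(D,T(i))\otimes\CC(V)$, so there are exact sequences
$$
H^0(T(i))\otimes\CC(V)\to H^0(\cO_C(i))\to B_{i-1}\xrightarrow{\ x\ }B_i\to H^1(\cO_C(i)).
$$
Suppose that $H^0(T)=0$. Then $x\colon B_{i-1}\to B_i$ is injective for $i<0$, and has a one-dimensional kernel for $i=0$. So each map $x^i\colon B_{-i}\to B_0$ has a kernel of dimension at most one.

We show by induction that this kernel is nonzero for all $i\ge1$. Let $\xi_i$ be a nonzero element of it. Differentiating $x^i\xi_i=0$ gives
$$
x^{i-1}\big(iy\xi_i+x\,\partial_y\xi_i\big)\ =\ 0.
$$
The kernel of $x^{i-1}$ on $B_{1-i}$ is spanned by $x\xi_i$, so $y\xi_i\in xB_{-i}$ for every $y\in V$. By \eqref{socle} the image of $\xi_i$ in $H^1(\cO_C(-i))$ is zero. Thus $\xi_i=x\xi_{i+1}$ for some $\xi_{i+1}$, which completes the induction. But $B_{-i}=0$ for $i\gg0$ since $D$ is Cohen--Macaulay. This contradiction shows that $L^r\cong M|_D$.

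The rest is the Lefschetz theorem. As $X\setminus D$ is a smooth affine threefold, $H^3(X,D;\Z)\cong H_3(X\setminus D,\Z)$ is torsion free. So $c_1(L)$ lifts to $H^2(X,\Z)$. By Kodaira vanishing $H^2(\cO_X)\to H^2(\cO_D)$ is injective and $H^1(\cO_X)\to H^1(\cO_D)$ is bijective. The exponential sequences of $X$ and $D$ now show that $L$ extends.
\end{proof}

\section{Proof of main Theorem}
It remains to choose test functions. For $a>0$ and $t\ge0$ let
$$
\phi_a(t)\ :=\ \int_0^t\min(x,a)\,\dd x\ =\ \begin{cases}t^2/2&\text{if }t\le a,\\ at-a^2/2&\text{if }t\ge a.\end{cases}
$$
Then $\phi_a(t)\le t^2/2$. For $(z,\tau)\in\Lambda$, the inequalities $z\ge0$ and $z\ge\nu\tau$ give
\begin{equation}\label{lower}
z-t\tau-\frac{\tau^2}2\ \ge\ \begin{cases}\phi_a(t)&\text{if }-t<\tau\le-a,\\ m&\text{if }\tau=0,\\ \phi_a(\nu-t)&\text{if }a\le\tau<\nu-t.\end{cases}
\end{equation}

\subsection*{Degree divisible by $n$}
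Suppose that $n$ divides $L.H$ and that $L$ does not extend to $X$. We show that
\begin{equation}\label{goal}
(L-A)^2\ \le\ -2n+4m^{3/2}.
\end{equation}
This contains the inequalities in \ref{A} and \ref{B}, and the case $e=0$ of Theorem \ref{degree}.

Put $a:=\sqrt m$. If $\nu\le2a$ then the right side of \eqref{goal} is nonnegative, and \eqref{goal} follows from the Hodge index theorem on a resolution of $D$. So assume $\nu>2a\ge2$. By Propositions \ref{key} and \ref{extend}, $-(L-A)^2\ge2\int\delta$ for every test function $\delta$.

Let $\lambda(x):=\max\big(0,\min(x,2a-x)\big)$ and take
$$
\delta(t)\ :=\ \int_{t-\nu+2a}^t\lambda(x)\,\dd x,\qquad\text{so that}\qquad\int_0^\nu\delta\ =\ a^2(\nu-2a)\ =\ n-2m^{3/2}.
$$
Then $\delta(t)=\delta(\nu-t)$ and $\delta(t)\le\min(\phi_a(t),m)$, which gives \ref{T2}. Since $A.h^2=m^2(L.H)/n$ lies in $m\Z$, every nonzero $\tau$ occurring in $\Lambda$ has $|\tau|\ge m\ge a$. So \eqref{lower} gives \ref{T3}. Finally $\delta''(t)=\lambda'(t)-\lambda'(t-\nu+2a)$ is always at least $-2$, and is at least $-1$ if $\nu\ge4a$. Thus \ref{T1} holds, and \eqref{goal} follows, unless $d=1$ and $\nu<4a$.

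In that case $X=\PP^3$, $m=1$ and $n=3$, and after twisting $L$ we may assume $A=0$. Now $\delta/2$ is a test function, so $L^2\le-1$. But $L^2\equiv L.K_D=0\pmod2$ by Riemann--Roch, so $L^2\le-2$. This proves \eqref{goal}.

\subsection*{Equality}
Now let $m=1$ and $n\ge4$. The function $\min\big(\phi_1(t),1,\phi_1(n-t)\big)$ satisfies \ref{T2} and \ref{T3}, and has integral $n-2+\frac1{12}$. It has corners at $\frac32$ and $n-\frac32$. At each of them the slope drops by $1$, and the function is linear for a distance $\frac12$ on both sides.

We round off such a corner using the parabola with second derivative $-d$ which is tangent to the graph at distance $\frac1{2d}$ on both sides. This lowers the function, and decreases its integral by $\frac1{24d^2}$. Rounding both corners gives a test function, so
$$
(L-A)^2\ \le\ -2n+4-\frac16\Big(1-\frac1{d^2}\Big).
$$
Equality in \ref{A} therefore forces $d=1$. This completes the proof of Theorem \ref{main}.\hfill$\square$

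\subsection*{Other degrees}
Finally let $m=1$ and $L.H\equiv e\pmod n$ with $0<e<n$. Line bundles on $S$ have degree divisible by $n$ on $C$, so $L|_C$ does not extend. By Proposition \ref{key}, $-(L-A)^2\ge2\int\delta$ for every test function.

Put $a:=e/n$. Every $\tau$ occurring in $\Lambda$ lies in $\Z-a$. By \eqref{lower}, the function
$$
\rho(t)\ :=\ \min\big(\phi_a(t),\,\phi_{1-a}(n-t)\big)
$$
satisfies \ref{T2} and \ref{T3}. It has a single corner, at $t_0=n-e+a-\frac12$. Again the slope drops by $1$ there, and $\rho$ is linear for a distance $\frac12$ on both sides. Its integral is
$$
\frac16\Big(t_0^3-(t_0-a)^3+(n-t_0)^3-(n-t_0-1+a)^3\Big)\ =\ \frac{n-1}{2n}\,e(n-e)+\frac1{24}.
$$
Rounding the corner as above gives a test function, and hence
$$
(L-A)^2\ \le\ -\frac{n-1}n\,e(n-e)-\frac1{12}\Big(1-\frac1{d^2}\Big).
$$
This completes the proof of Theorem \ref{degree}.\hfill$\square$

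\end{document}
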